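# Bayesian inference on Calabi–Yau moduli spaces at any Hodge number: the evidence for a heavy QCD axion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically what the detection of a heavy QCD axion implies for a type IIB Calabi–Yau (CY) compactification with the Weil–Petersson (WP) prior on its Kähler moduli. The results hold at every $h^{1,1}$ and for every polyhedral Kähler cone, simplicial or not. We first prove that, on finitely many sectors, the WP measure is a product of power laws times a positive continuous function. This yields an exact sampler. We then prove that the evidence for an axion of large mass $m$, with QCD on a given divisor, either falls faster than any power or is asymptotic to $\mathcal C\,m^{-\gamma}(\ln m)^p$. We give $\gamma$, $p$ and $\mathcal C$ in terms of the faces of the cone on which the divisor shrinks to a point. In every geometry $\gamma\ge1$ and $p\le2$. Exactly three configurations have $\gamma=1$, and all others have $\gamma\ge3/2$. These results turn recent numerical findings for two geometries with $h^{1,1}=3$ into a general and quantitative law.

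## I. Introduction

In type IIB string theory on a CY orientifold, the mass of the QCD axion is a function of the Kähler moduli. A haloscope detection would therefore carry information about the compactification [2]. To extract it one needs a prior on moduli space, and a way to integrate against that prior.

Jain et al. [1] proposed the WP measure on the stretched Kähler cone [3] as this prior. They sampled it for generic geometries up to $h^{1,1}=11$, and for a specially chosen simplicial cone at $h^{1,1}=30$. For two geometries with $h^{1,1}=3$ they showed that a mock ADMX detection favours particular divisors as hosts of QCD. Such a detection lies far in the tail of the prior, and their mass likelihood had to be half a decade wide for computational reasons. Their analysis leaves open which divisors are favoured in general, and by how much.

In this work we answer both questions in the limit of large axion mass, without sampling. We treat every $h^{1,1}$ and any fixed experimental resolution.

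Table I summarises the main result. Each face $F$ of the Kähler cone carries three integers: the power $\nu$ with which the CY volume grows along it, its codimension $c$, and the number $w$ of independent divisor classes that it contracts to points. With QCD on a divisor $D$, the evidence for a mass $m$ behaves as
$$
Z\sim \mathcal C\,m^{-\gamma}(\ln m)^p,\qquad \gamma=\min_F\gamma(F),
$$
where $F$ runs over the faces that contract $D$ to a point.

| Type of face | $\nu$ | $\gamma(F)$ | Case with $\gamma(F)=1$ |
|---|---|---|---|
| Birational contraction | 3 | $(2c+w)/3$ | $c=1,\ w=1$ |
| Genus-one fibration | 2 | $(c+w-1)/2$ | $c=2,\ w=1$ |
| K3 or abelian fibration | 1 | $w-1$ | $w=2$ |

*Table I. The exponent with which each type of face suppresses a heavy QCD axion.*

Several ingredients have precedents. That a small cycle at large volume $\mathcal V$ has $f_a\propto\mathcal V^{-1/2}$ is well known [4], and Ref. [5] classifies the scaling of decay constants along one-parameter paths to the boundary of the cone. Monomial estimates on growth sectors are familiar from asymptotic Hodge theory [6,7]. Ref. [8] uses that theory to bound the growth of the total volume of Kähler moduli space, and we claim nothing new about that growth. Sector decomposition and sector sampling come from the study of Feynman integrals [9,10]. Reading off an evidence from a monomial normal form is the method of singular learning theory [11]. Ref. [12] derived distributions of $f_a$ from flux statistics, which is a different measure. To our knowledge, the evidence law, its exponents and the resulting classification are new.

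This paper is organised as follows. Section II fixes notation and attaches exponents to the faces of the cone. Section III puts the WP measure in normal form. Section IV applies this to the QCD axion and works out examples, and Section V concludes. The appendices contain the longer proofs.

## II. Kähler cones of Calabi–Yau threefolds

### A. The Weil–Petersson measure

Let $X$ be a smooth projective CY threefold with $h^{2,0}=0$, and put $n=h^{1,1}$. We identify divisors with their classes in $H^2(X,\mathbb R)$. For a Kähler class $t$, define
$$
\mathcal V=\tfrac16t^3,\qquad \tau_E=\tfrac12E\cdot t^2,\qquad A_t(E,E')=t\cdot E\cdot E'. \tag{2.1}
$$
The matrix of $A_t$ is $\kappa_{ijk}t^k$. The WP metric is $G=-\partial\partial\ln\mathcal V=\tau\tau^T/\mathcal V^2-A_t/\mathcal V$. Since $\tau^TA_t^{-1}\tau=3\mathcal V/2$, its volume form is
$$
{\rm D}_{\rm WP}=\left(\tfrac12|\det A_t|\right)^{1/2}\mathcal V^{-n/2}\,d^nt. \tag{2.2}
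$$
Up to a constant, this is the measure of Ref. [1].

Throughout, $K$ is a closed, full-dimensional polyhedral cone contained in the nef cone. It may be the nef cone itself, or the toric approximation $K_\cup$ used in Ref. [1]. We write $t\preceq t'$ if $t'-t\in K$.

The stretched cone $\Omega\subset K$ is defined by positive lower bounds on finitely many divisor volumes and curve volumes. The latter are nonzero linear functions, non-negative on $K$, and they include the normals of all facets. The prior is (2.2) restricted to $\Omega\cap\{\mathcal V\le\mathcal V_{\max}\}$.

### B. Topological data of a face

Let $F\ne\{0\}$ be a face of $K$, possibly $K$ itself, and let $H$ lie in its relative interior. Define:

- $\nu(F)\in\{1,2,3\}$, the largest integer with $H^\nu\neq0$;
- $c(F)=n-\dim F$;
- $w(F)=\dim W(F)$, where $W(F)=\{E:\ E\cdot H'=0\text{ for all }H'\in F\}$.

Here $E\cdot H'=0$ is an equation in $H^4$. For a prime divisor $E$ it says that $E$ shrinks to a point at $H'$, or equivalently that the gradient of $\tau_E$ vanishes there. Our proofs use only these numerical definitions. The names in Table I are their usual geometric interpretation.

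In Appendix A we show that
$$
\nu=3\Rightarrow c\ge w,\qquad \nu=2\Rightarrow c\ge w+1,\qquad \nu=1\Rightarrow F\text{ is a ray and }w\ge1. \tag{2.3}
$$
We define $\gamma(F)\ge0$ by Table I, and set $\delta(F)=\nu(F)\gamma(F)/2$.

## III. The Weil–Petersson measure in normal form

### A. Monotonicity

The determinant in (2.2) is that of an indefinite matrix, so its terms could in principle cancel. The following property controls it.

**Lemma 1.** *If $t$ is ample and $H\neq0$ is nef, then*
$$
\partial_H\ln|\det A_t|\ \ge\ \frac{t\cdot H^2}{t^2\cdot H}\ \ge\ 0. \tag{3.1}
$$

*Proof.* By the Hodge index theorem, $A_t$ has signature $(1,n-1)$ and $A_H$ has at most one positive eigenvalue. Choose an $A_t$-orthonormal basis $e_0=t/\sqrt{t^3},e_1,\dots,e_{n-1}$, and write $H=h_0e_0+\sum_ah_ae_a$. Then
$$
A_H(e_0,e_0)=\frac{h_0}{\sqrt{t^3}}>0,\qquad A_H(e_0,e_a)=-\frac{h_a}{\sqrt{t^3}}.
$$
The reverse Cauchy–Schwarz inequality for $A_H$ gives $A_H(e_a,e_a)\le h_a^2/(h_0\sqrt{t^3})$. Hence
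$$
{\rm tr}(A_t^{-1}A_H)=A_H(e_0,e_0)-\sum_aA_H(e_a,e_a)\ge\frac{h_0^2-\sum_ah_a^2}{h_0\sqrt{t^3}}=\frac{t\cdot H^2}{t^2\cdot H}.\qquad\square
$$

Thus $\mathcal V$ and $|\det A_t|=(-1)^{n-1}\det A_t$ are homogeneous polynomials that are positive inside $K$ and non-decreasing for $\preceq$.

### B. Sectors

Choose one point in the relative interior of each nonzero face. A complete flag $F_1\subset\dots\subset F_n=K$ selects points $H_1,\dots,H_n$, which span a simplicial cone. We call this cone a sector. The sectors form the barycentric subdivision of $K$. In a sector, write
$$
t=\sum_ja_jH_j,\qquad \lambda_j=\sum_{i\ge j}a_i,\qquad y_j=\frac{\lambda_j}{\lambda_{j+1}}\ \ (j<n),\qquad y_n=\lambda_n. \tag{3.2}
$$
For $j<n$ we have $y_j\ge1$, and we put $z_j=1/y_j$. The limit $y_j\to\infty$ approaches the face $F_j$. We abbreviate $\nu_j=\nu(F_j)$, and similarly for the other data.

The normal of the facet $F_{n-1}$ is proportional to $a_n=y_n$, and $t\succeq y_nH_n$. So there are constants $y_\pm>0$ such that, in every sector,
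$$
\{y_n\ge y_+\}\subset\Omega\subset\{y_n\ge y_-\}. \tag{3.3}
$$

**Theorem 1.** *In each sector,*
$$
\mathcal V=v(z)\prod_{j=1}^ny_j^{\nu_j},\qquad {\rm D}_{\rm WP}=g(z)\prod_{j=1}^ny_j^{-\delta_j}\,d\ln y_j, \tag{3.4}
$$
*where $v$ and $g$ are continuous and strictly positive on the closed cube $[0,1]^{n-1}$.*

*Proof.* Let $P$ be $\mathcal V$ or $|\det A|$, and let $e_j$ be the degree in $\lambda$ of $P(H_n+\lambda H_j)$. Appendix A establishes two facts.

(i) For $\mathcal V$ we have $e_j=\nu_j$. For $|\det A|$,
$$
e_j=\begin{cases}n-w_j,&\nu_j=3,\\ c_j+1-w_j,&\nu_j=2,\\ n-w_j-1,&\nu_j=1.\end{cases} \tag{3.5}
$$

(ii) The polynomial $P(\sum_j\lambda_jH_j)$ contains the monomial whose degree in $(\lambda_1,\dots,\lambda_j)$ is $e_j$ for every $j$.

Write $\asymp$ for equality up to positive constant factors, and put $t'=\sum_j\lambda_jH_j$. Each $H_i$ with $i\le j$ is $\preceq$ a multiple of $H_j$. Therefore $t\preceq t'\preceq Ct$, and monotonicity gives $P(t)\asymp P(t')$.

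Monotonicity also shows that $P(t')$ is the maximum of $|P|$ on the box $\prod_j[0,\lambda_j]$. All norms on the polynomials of a given degree are equivalent. Rescaling the box to a unit cube, we conclude that $P(t')$ is comparable to the largest of its monomials.

Comparison with $P(H_n+\lambda H_j)$ shows that no monomial has degree above $e_j$ in $(\lambda_1,\dots,\lambda_j)$. The exponent of $y_j$ in a monomial is exactly this partial degree. By (ii), the largest monomial on the sector is $\prod_jy_j^{e_j}$.

It follows that $P(t)/\prod_jy_j^{e_j}$ is bounded above and below for $y_1,\dots,y_{n-1}\ge1$. It is a Laurent polynomial in these variables and is independent of $y_n$. So it is a polynomial in $z$, positive on the closed cube.

Finally, $d^nt=|\det(H_1,\dots,H_n)|\prod_jy_j^{\,j}\,d\ln y_j$. The exponent of $y_j$ in (2.2) is thus $j+e_j/2-n\nu_j/2$, with $e_j$ from (3.5). This equals $-\delta_j$ in each of the three cases. $\square$

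### C. Exact sampling

Theorem 1 gives independent draws from the prior, with no convergence test. Let $g_+$ bound $g$ from above in a sector, and let $v_->0$ bound $v$ from below in all sectors. On the support of the prior, the variables $\ln y_j$ ($j<n$) and $\ln(y_n/y_-)$ lie in $[0,\Lambda]$, where $\Lambda=\ln[\mathcal V_{\max}/(v_-y_-^3)]$.

1. Choose a flag with probability proportional to $g_+\prod_{\delta_j>0}\delta_j^{-1}\prod_{\delta_j=0}\Lambda$.
2. Draw these variables independently: exponentially with rate $\delta_j$ if $\delta_j>0$, and uniformly on $[0,\Lambda]$ otherwise.
3. If $t\in\Omega$ and $\mathcal V\le\mathcal V_{\max}$, accept with probability $g/g_+$.

By (3.4), accepted points have exactly the WP distribution.

The acceptance rate stays bounded below as $\mathcal V_{\max}\to\infty$. Indeed, by (2.3) a flag has at most one face with $\delta=0$ for each value of $\nu$. For large $\Lambda$, both constraints then hold whenever the exponential variables are below $1$ and the uniform ones lie in $[\Lambda/20,\Lambda/10]$. The lower bound depends on the geometry, and there are at least $n!$ flags, so this is not a polynomial-time algorithm. The exponents derived next require no enumeration of flags.

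## IV. Application to axions

### A. The evidence for a heavy QCD axion

Place QCD on a prime divisor $D$, and define
$$
m^2=\tau_D^2-\mathcal V\,D^2\cdot t. \tag{4.1}
$$
In the conventions of Ref. [1], the decay constant is $f_a=M_{\rm pl}/(2\sqrt2\,\pi m)$ when no heavier instanton mixes with QCD. We treat mixing in Section IV C. The axion mass is proportional to $1/f_a$, so $m$ is that mass in fixed units.

If $D^2=0$, as for a K3 fibre, then $m=\tau_D$ is fixed by the gauge coupling. We therefore assume $D^2\neq0$.

We allow a finite set $\mathcal D\ni D$ of prime divisors to be held at moderate volume. The case studied in Ref. [1] is $\mathcal D=\{D\}$. The likelihood has two factors:

- a continuous function $L>0$ of the volumes of the divisors in $\mathcal D$, which decays faster than any power of their sum;
- a function $\psi(m/\bar m)\ge0$, where $\bar m$ is the detected mass. We require $\psi$ to be bounded, continuous almost everywhere, nonzero on a set of positive measure, and to vanish faster than any power at $0$.

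This covers the Gaussian and log-normal likelihoods of Ref. [1], as well as a mass window of any fixed relative width. The evidence is
$$
Z(\bar m)=\int_{\Omega\cap\{\mathcal V\le\mathcal V_{\max}\}}{\rm D}_{\rm WP}\;L\;\psi(m/\bar m), \tag{4.2}
$$
divided by the total prior mass. We omit that divisor, since it is the same for all $D$ in a given geometry.

The relevant part of the cone is
$$
F_{\mathcal D}=\{H\in K:\ H\cdot D'=0\text{ for all }D'\in\mathcal D\}. \tag{4.3}
$$
For ample $a$, this is the zero set of the non-negative linear function $H\mapsto\sum_{D'}a\cdot H\cdot D'$. It is therefore a face, and can be found by linear programming.

Every nonzero face $F\subset F_{\mathcal D}$ has $D\in W(F)$, so $w\ge1$. If $\nu(F)=1$, then $W(F)$ also contains the generator $H$ of $F$. Since $H^2=0\ne D^2$, we then have $w\ge2$. Together with (2.3), this gives $\gamma(F)\ge1$.

**Theorem 2.** *Let $\bar m\to\infty$ with $\mathcal V_{\max}/\bar m^2\to\infty$, where $\mathcal V_{\max}=\infty$ is allowed. If $F_{\mathcal D}=\{0\}$, then $Z$ falls faster than any power of $\bar m$.*

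*Otherwise, let $\gamma$ be the minimum of $\gamma(F)$ over the nonzero faces $F\subset F_{\mathcal D}$. Let $p+1$ be the largest number of nested faces that attain it. Then*
$$
Z(\bar m)=\big(\mathcal C+o(1)\big)\,\Psi(\gamma)\,\bar m^{-\gamma}(\ln\bar m)^p,\qquad \Psi(\gamma)=\int_0^\infty\psi(s)\,s^{-\gamma-1}ds. \tag{4.4}
$$
*The constant $\mathcal C$ is finite, positive and independent of $\psi$. It is given by (B.4).*

The proof is in Appendix B. The mechanism is that fixing $\tau_D$ confines $t$ to a tube around $F_{\mathcal D}$, in which $m^2\asymp\mathcal V$. Moving along a face $F$ multiplies $m$ by $y^{\nu/2}$ and costs a factor $y^{-\delta}$ in prior mass. The cheapest face dominates.

For orientation, an ADMX mass of $6\,\mu$eV corresponds to $\bar m\approx3\times10^5$. Then $\bar m^2\approx10^{11}$, below the cutoff $\mathcal V_{\max}\approx6\times10^{12}$ of Ref. [1].

### B. Inferring topology

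**Corollary.** *Suppose $F_{\mathcal D}\neq\{0\}$. Then the following hold at every $h^{1,1}$.*

1. *$\gamma\ge1$ and $p\le2$.*
2. *$\gamma=1$ if and only if $F_{\mathcal D}$ contains a face listed in the last column of Table I. Otherwise $\gamma\ge3/2$.*
3. *If $\mathcal D$ spans $\rho$ dimensions, then $\gamma\ge\rho-1$. Moreover $\gamma\ge\rho$, unless that span contains the generator of a ray of $F_{\mathcal D}$ with $\nu=1$.*

*Proof.* Passing to a smaller face increases $c$ and does not decrease $w$. So $\gamma(F)$ strictly increases between nested faces with the same $\nu\ge2$. A chain also contains at most one ray. A chain of minimisers thus has at most one face for each $\nu$, which proves the first statement.

By (2.3), the lowest possible values of $\gamma(F)$ are $1$ and $5/3$ for $\nu=3$, $1$ and $3/2$ for $\nu=2$, and $1$ and $2$ for $\nu=1$. This proves the second statement.

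For the third, note that $w\ge\rho$, and that $\gamma(F)\ge w$ when $\nu\ge2$. When $\nu=1$ we have $\gamma(F)=w-1$, and $w\ge\rho+1$ if the generator lies outside the span. $\square$

The same argument shows that only the maximal faces of $F_{\mathcal D}$ for each $\nu$ need to be examined.

A sufficiently heavy axion therefore singles out three configurations, whenever one of them is available:

- $D$ shrinks to a point on a facet, at finite CY volume.
- $D$ spans the classes contracted to points on a genus-one face of codimension two.
- $D$ and the fibre span $W$ for a K3 or abelian fibration. For a K3 fibration, this means that $D$ lies in the only reducible fibre, and that this fibre has two components.

The third configuration does not appear among the examples of Ref. [1]. It is also the only one that can hold a second independent divisor at moderate volume while keeping $\gamma=1$. Every other host of QCD is disfavoured by a Bayes factor of at least order $\bar m^{1/2}$, up to logarithms.

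For the first configuration the constant is particularly simple. Take $\mathcal D=\{D\}$, let $F_{\mathcal D}=F$ be a facet with $\nu=3$, and suppose $p=0$. Write $t=H-sD$ with $H\in{\rm span}\,F$, and put $\kappa=D^3>0$. Then $A_t$ is block diagonal, and
$$
\mathcal V=\mathcal V(H)-\tfrac16\kappa s^3,\qquad \tau_D=\tfrac12\kappa s^2,\qquad m^2=\tau_D^2+\kappa s\mathcal V.
$$
At large $\mathcal V$ and fixed $s$, the measure (2.2) factorises into $(\kappa s/\mathcal V)^{1/2}ds=d\tau_D/m$ and the WP measure of the cubic form on $F$. Let $\mathcal A_F$ be the WP mass of $F$ per unit $\ln\mathcal V$. The domination established in Appendix B allows us to integrate this limit. Using $d\ln\mathcal V=2\,d\ln m$, we find
$$
\mathcal C=2\mathcal A_F\int_{\tau_{\min}}^\infty L(\tau)\,d\tau, \tag{4.5}
$$
where $\tau_{\min}$ is set by stretching. Provided $\tau_{\min}$ lies well below the QCD volume, the Bayes factor between two such divisors is the ratio of the WP areas of their facets.

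### C. Heavier instantons

Instantons that dominate over QCD project their charges out of $D$ [13]. This replaces $m$ by some $\tilde m\le m$. We have $\tilde m=m$ wherever all of the finitely many instanton divisors other than $D$ exceed some volume $\tau_*$.

The exponents are unaffected: the resulting evidence obeys $\tilde Z\asymp\bar m^{-\gamma}(\ln\bar m)^p$. For the upper bound, use $\psi(\tilde m/\bar m)\le\psi^*(m/\bar m)$ with $\psi^*(s)=\sup_{s'\le s}\psi(s')$, and apply Theorem 2 to $\psi^*$. For the lower bound, apply Theorem 2 to the smaller stretched cone on which those divisors exceed $\tau_*$.

If every minimising face has $w=1$, then $\mathcal C$ is unchanged as well. In that case the volumes of all other prime divisors diverge in the limit of Appendix B.

### D. Examples

We first revisit the two geometries of Ref. [1], using its Kähler parameters $t_i$ and divisor labels. We stretch by requiring its three facet normals to be at least $1$.

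#### 1. Blow-up divisors

In the first geometry, set $s_0=t_1$, $s_1=t_1-t_2$ and $s_2=t_1+t_2-2t_3$. The cone is $s_0\ge s_1\ge s_2\ge0$, and
$$
6\mathcal V=5s_0^3-2s_1^3-s_2^3,\qquad \tau_7=s_2^2,\qquad \tau_5=s_1^2-\tfrac12s_2^2.
$$
Every face has $\nu=3$. The divisor $D_7$ shrinks on the facet $s_2=0$, so $\gamma=1$. The divisor $D_5$ shrinks on the ray $s_1=s_2=0$, where $c=w=2$, so $\gamma=2$. In both cases $p=0$. The other five divisors have $F_{\mathcal D}=\{0\}$.

On the facet, the WP measure is $(5s_0s_1)^{1/2}\mathcal V^{-1}ds_0\,ds_1$. With $\tanh\eta=\sqrt{2/5}\,(s_1/s_0)^{3/2}$, this becomes $\frac{2\sqrt2}{3}\,d\ln\mathcal V\,d\eta$. Hence
$$
\mathcal C_7=\frac{4\sqrt2}{3}\,{\rm artanh}\sqrt{2/5}\,\int_1^\infty L\,d\tau. \tag{4.6}
$$
Ref. [1] found that $D_7$ is preferred to $D_5$, and both to the rest. We see that the Bayes factor of $D_7$ over $D_5$ grows linearly with the axion mass.

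#### 2. Fibration divisors

In the second geometry, set $b_1=2t_2-t_1$, $b_2=-t_2-t_3$ and $\phi=t_1+t_3$. The cone is the positive orthant, and
$$
\mathcal V=\phi\left(\tfrac12b_1^2+2b_1b_2+b_2^2+\tfrac32b_1\phi+2b_2\phi+\tfrac56\phi^2\right),
$$
$$
\tau_2=\phi\left(b_1+\tfrac12\phi\right),\qquad \tau_6=\phi\,(2b_2+\phi).
$$
The divisors $D_2$ and $D_6$ shrink on the $b_2$ and $b_1$ axes respectively. Both rays have $(\nu,c,w)=(2,2,1)$, so $\gamma=1$ and $p=0$. The other five divisors again have $F_{\mathcal D}=\{0\}$.

Along either ray $|\det A_t|\to4\mathcal V$, while $m\to\phi b_2$ for $D_2$ and $m\to\phi b_1$ for $D_6$. In both cases
$$
{\rm D}_{\rm WP}\to\sqrt2\,m^{-1}\,d\ln m\;d\tau\;d\ln\phi.
$$
Integrating over the range of $\phi$ allowed by stretching gives
$$
\mathcal C_2=\sqrt2\int_{3/2}^\infty L\,\ln\!\big(\sqrt{1+2\tau}-1\big)\,d\tau,\qquad \mathcal C_6=\sqrt2\int_3^\infty L\,\ln\!\big(\sqrt{1+\tau}-1\big)\,d\tau. \tag{4.7}
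$$
For $L$ peaked at $\tau=40$, the Bayes factor is close to $\ln8/\ln(\sqrt{41}-1)\approx1.2$. This accounts for the near equivalence of the two divisors seen in Ref. [1].

#### 3. A logarithmic enhancement

Let $\pi:X\to{\rm dP}_2$ be the generic Weierstrass fibration, which has $n=4$. Let $h,\epsilon_1,\epsilon_2$ be the line class and the exceptional classes of the base, and take $D=\pi^*\epsilon_1$. Then $F_{\mathcal D}$ is spanned by $\pi^*h$ and $\pi^*(h-\epsilon_2)$.

This face has $(\nu,c,w)=(2,2,1)$. Its ray $\pi^*(h-\epsilon_2)$ is a K3 fibration with $w=2$. Both have $\gamma(F)=1$, while the remaining ray has $\gamma(F)=2$. Therefore $Z\propto\bar m^{-1}\ln\bar m$ at large mass.

## V. Conclusions

We have put the WP prior in a normal form that holds for any polyhedral Kähler cone. From it we obtained the exact asymptotic evidence for a heavy QCD axion. The exponents depend on three integers per face, and they rank the possible hosts of QCD at any Hodge number. The slowest possible decay is $1/m$, up to at most two logarithms, and it occurs in just three configurations.

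Our assumptions are those of Ref. [1]: a classical Kähler potential and continuously distributed moduli. The law (4.4) is asymptotic at fixed geometry, and we have not bounded its onset uniformly in $h^{1,1}$. In particular, $\mathcal C$ can be very small if stretching forces $\tau_D$ above the QCD value near the dominant face. Sampling remains necessary in the bulk of the prior, where a polynomial-time method is still lacking.

## Appendix A: Geometry near a face

### 1. Positivity

We use the following standard facts [14]. Products of three nef classes are non-negative, as are products of two nef classes with an effective divisor. An ample class is positive on every nonzero limit of effective curve classes. A nef class $B$ with $B^3>0$ is the sum of an ample class and an effective one. It follows that, for nef $H$,
$$
B^2\cdot H>0\ \text{ if }H\neq0,\qquad B\cdot H^2>0\ \text{ if }H^2\ne0. \tag{A.1}
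$$

We also use two facts about a symmetric form $A$ with at most one positive eigenvalue. Both follow by passing to the quotient by $\ker A$, which is Lorentzian.

- **(T)** If $A(e,e)>0$, then $A\le0$ on $e^\perp$, and the null vectors there form $\ker A$.
- **(N)** If $A(e,e)=0$ and $e\notin\ker A$, then $A\le0$ on $e^\perp$, and the null vectors there form $\mathbb Re+\ker A$.

### 2. A single face

Let $F$ be a face with $U={\rm span}\,F$, $d=\dim F$ and $W=W(F)$. Let $b$ lie in the relative interior of $F$, and let $x$ be ample. We compute the leading term of $\det(A_x+\lambda A_b)$ as $\lambda\to\infty$. Below, "const" is nonzero and independent of $x$.

**Case $\nu=3$.** We claim that $\ker A_b=W$. Given $H'\in F\setminus\{0\}$, write $b=\varepsilon H'+H''$ with $\varepsilon>0$ and $H''\in F\setminus\{0\}$. If $E\cdot b=0$, then $E$ is orthogonal to $b$ for both $A_{H'}$ and $A_{H''}$. By (A.1) and (T), both forms are non-positive on $E$. Since $A_b(E,E)=0$, both vanish on $E$, and (T) gives $E\cdot H'=0$. This proves the claim.

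By (T), $A_x$ is negative definite on $W$. Any $E\in U\cap W$ has $E^2=0$, so $E=0$. Hence $c\ge w$. Furthermore,
$$
\det(A_x+\lambda A_b)\sim{\rm const}\cdot\lambda^{n-w}\det(A_x|_W). \tag{A.2}
$$

**Case $\nu=1$.** Any two elements of $F$ are orthogonal null vectors of $A_x$, and so are proportional. Thus $F$ is a ray and $W=\ker A_b\ni b$. Write $W=\mathbb Rb\oplus W'$, and let $Y$ be a complement of $W$. By (N), $A_x$ is negative definite on $W'$.

Rescale $Y$ by $\lambda^{-1/2}$ and $b$ by $\lambda^{1/2}$. The matrix of $A_x+\lambda A_b$ then converges. Its limit is the direct sum of $A_x|_{W'}$ and the matrix $A_b|_Y$ bordered by the row $A_b(x,\cdot)$, with zero in the corner. Therefore
$$
\det(A_x+\lambda A_b)\sim{\rm const}\cdot\lambda^{n-w-1}\,(b\cdot x^2)\det(A_x|_{W'}). \tag{A.3}
$$

**Case $\nu=2$.** All triple products on $U$ vanish. Applying (N) to $A_b$ with $e=b$ gives $b\cdot U\subset\mathbb Rb^2$. For two interior points $b$ and $b'$, the product $b\cdot b'$ is nonzero, so $b^2$ and $b'^2$ are proportional. Fix one such class, $\Phi=b^2$. Then
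$$
E\cdot E'=Q(E,E')\,\Phi\qquad\text{for }E,E'\in U.
$$
The form $A_x|_U=(x\cdot\Phi)Q$ is the restriction of a Lorentzian form to a subspace with a timelike vector. So $Q$ is nondegenerate.

Let $\Pi=\{E:E\cdot\Phi=0\}$. By (N) and continuity, $A_H\le0$ on $\Pi$ for all $H\in F$. Hence the null space $R$ of $A_b|_\Pi$ is independent of the interior point $b$, and it is null for every $A_H|_\Pi$ with $H\in F$.

Clearly $U+W\subset R$. Conversely, take $E\in R$. For $H\in U$, the class $E\cdot H$ annihilates $\Pi$, so it is a multiple of $\Phi$. As $Q$ is nondegenerate, there is a unique $E'\in U$ with $E-E'\in W$. Thus $R=U\oplus W$.

A complement $\Pi'$ of $R$ in $\Pi$ has dimension $k=c-1-w$, which proves $c\ge w+1$. Choose $S$ with $S\cdot\Phi=1$, and use the splitting $\mathbb RS\oplus U\oplus W\oplus\Pi'$. Rescale $S$ by $\lambda^{-1}$ and $\Pi'$ by $\lambda^{-1/2}$. The matrix of $A_x+\lambda A_b$ converges to
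$$
\begin{pmatrix}0&(Qb)^T\\ Qb&(x\cdot\Phi)Q\end{pmatrix}\oplus A_x|_W\oplus A_b|_{\Pi'}.
$$
The last two blocks are negative definite. Hence, with a constant that is also independent of $b$,
$$
\det(A_x+\lambda A_b)\sim{\rm const}\cdot\lambda^{k+2}\,Q(b,b)\det(A_b|_{\Pi'})\,(x\cdot\Phi)^{d-1}\det(A_x|_W). \tag{A.4}
$$

This proves (2.3). Equations (A.2)–(A.4) give (3.5), and $e_j=\nu_j$ for $\mathcal V$ holds by the definition of $\nu$. Fact (i) in the proof of Theorem 1 follows.

### 3. A flag of faces

We now prove fact (ii). The case $n=1$ is trivial, so let $n\ge2$.

For $\mathcal V$, let $i$ and $l$ be the first indices with $\nu_i\ge2$ and $\nu_l=3$. We need $H_1\cdot H_i\cdot H_l>0$. By (A.1), $H_i$ is timelike for $A_{H_l}$, and $H_1\notin\ker A_{H_l}$. Also $A_{H_l}(H_1,H_1)\ge0$. So (T) forbids $H_1$ from being orthogonal to $H_i$.

For the determinant, order monomials lexicographically, with $\lambda_1$ first. The leading monomial of a product is the product of the leading monomials. We use one further observation.

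**(P)** Let $B_1,B_2,\dots$ be negative semidefinite forms with decreasing kernels, the last of them definite. Then the leading monomial of $\det\sum_j\lambda_jB_j$ has degree ${\rm rank}\,B_j$ in $(\lambda_1,\dots,\lambda_j)$.

Indeed, the top power of $\lambda_1$ is ${\rm rank}\,B_1$. Its coefficient is a nonzero multiple of the determinant of the remaining sum restricted to $\ker B_1$. Induction completes the argument.

Let $q$ be the last index with $\nu_q\le2$, or $q=1$ if there is none. Put $b=\sum_{j\le q}\lambda_jH_j$ and $x=\sum_{j>q}\lambda_jH_j$. The part of $\det A_{b+x}$ of top degree in $b$ is given by (A.2), (A.3) or (A.4) for the face $F_q$. It suffices to find the required monomial there.

If $\nu_q\ge2$ and $j>q$, then $H_q$ is timelike for $A_{H_j}$. By (T), $A_{H_j}|_{W_q}$ is negative semidefinite with kernel $W_j$. By (P), the factor $\det(A_x|_{W_q})$ contributes partial degree $w_q-w_j$.

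*Case $\nu_q=3$.* Here $q=1$. The $j$th partial degree is $(n-w_1)+(w_1-w_j)=e_j$.

*Case $\nu_q=1$.* Again $q=1$. The factor $H_1\cdot x^2$ has leading monomial $\lambda_2^2$, by (A.1). For $j\ge2$, (N) with $e=H_1$ shows that $A_{H_j}|_{W_1}$ is negative semidefinite with kernel $\mathbb RH_1\oplus W_j$. The $j$th partial degree is therefore
$$
(n-w_1-1)+2+(w_1-1-w_j)=e_j.
$$

*Case $\nu_q=2$.* For $j\le q$, let $r_j={\rm rank}(A_{H_j}|_\Pi)$. By (P), the factor $\det(A_b|_{\Pi'})$ contributes partial degree $r_j$. The factor $Q(b,b)$ has leading monomial $\lambda_1^2$ if $\nu_1=2$, and $\lambda_1\lambda_2$ if $\nu_1=1$. The $j$th partial degree for $j\le q$ is thus $r_j+\nu_j$.

If $\nu_j=2$, the face $F_j$ has the same $\Pi$, and (A.4) gives $e_j=r_j+2$. If $\nu_1=1$, then $H_1\cdot H_q$ is a nonzero multiple of $\Phi$. So $\Pi$ is the $A_{H_1}$-orthogonal complement of the null vector $H_q\notin\ker A_{H_1}$. This gives ${\rm rank}\,A_{H_1}=r_1+2$, and (A.3) gives $e_1=r_1+1$.

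Finally, $(x\cdot\Phi)^{q-1}$ has leading monomial $\lambda_{q+1}^{q-1}$. For $j>q$ the partial degree is
$$
(n-q+1-w_q)+(q-1)+(w_q-w_j)=e_j.
$$
This completes the proof of Theorem 1.

## Appendix B: Asymptotics of the evidence

We prove Theorem 2 sector by sector. Let $F_1,\dots,F_\ell$ be the faces of the flag that lie in $F_{\mathcal D}$, where $0\le\ell<n$. Put
$$
x=\sum_{j>\ell}a_jH_j,\qquad T=\lambda_{\ell+1}=\sum_{j>\ell}a_j.
$$
The class $x$ is ample and depends only on the $y_j$ with $j>\ell$.

### 1. Confinement to a tube

The volumes of the divisors in $\mathcal D$ depend only on $x$. For $j>\ell$ we have $\sum_{D'}D'\cdot H_j\cdot H_n>0$. With (3.3), this gives
$$
\sum_{D'\in\mathcal D}\tau_{D'}\ \ge\ C^{-1}y_nT\ \ge\ C^{-1}y_-T\qquad\text{on }\Omega. \tag{B.1}
$$
Every $y_j$ with $j>\ell$ is at most a constant times $T$. So $L$ times any power of $T$ is integrable over these variables.

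Write $m^2=\tau_D^2+\sigma\mathcal V$, where $\sigma=-D^2\cdot t=-D^2\cdot x$. If $\ell\ge1$, then $\sigma>0$. To see this, note that $D$ is $A_x$-orthogonal to $H_1$, and that $A_x(H_1,H_1)\ge0$. By (T) and (N), $A_x(D,D)<0$ unless $D$ is proportional to $H_1$ and $H_1^2=0$. That exception is excluded because $D^2\neq0$.

For $j\le\ell$ set $u_j=\frac12\nu_j\ln y_j$, so that $y_j^{-\delta_j}=e^{-\gamma_ju_j}$. Since $|\sigma|\le CT$, $\tau_D\le CT^2$ and $\prod_{j>\ell}y_j^{\nu_j}\le T^3$, Theorem 1 gives
$$
m\le CT^2\exp\sum_{j\le\ell}u_j. \tag{B.2}
$$

### 2. Subleading sectors

Let $\gamma'>0$ be smaller than every $\gamma_j$ with $j\le\ell$. We have $\psi(s)\le Cs^{\gamma'}$. By (B.1) and (B.2), the sector contributes $O(\bar m^{-\gamma'})$.

If $F_{\mathcal D}=\{0\}$, then $\ell=0$ in every sector and $\gamma'$ is arbitrary. This proves the first claim of the theorem. Otherwise, it shows that any sector for which
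$$
J=\{j\le\ell:\gamma_j=\gamma\}
$$
is empty contributes $o(\bar m^{-\gamma})$.

### 3. Leading sectors

Suppose $J\neq\emptyset$. For $j\in J$ write $u_j=\xi_j(\ln\bar m+\zeta)$, where $\xi$ lies in the unit simplex and $\zeta>-\ln\bar m$. Then
$$
\prod_{j\in J}e^{-\gamma u_j}du_j=\bar m^{-\gamma}(\ln\bar m+\zeta)^{|J|-1}e^{-\gamma\zeta}\,d\zeta\,d\xi,
$$
and the simplex has volume $1/(|J|-1)!$.

Let $J'=\{1,\dots,\ell\}\setminus J$ and $u'=\sum_{j\in J'}u_j$. Divide the contribution of the sector by $\bar m^{-\gamma}(\ln\bar m)^{|J|-1}$. For $\ln\bar m\ge1$, the integrand is at most a constant times
$$
L\,(1+|\zeta|)^{|J|-1}e^{-\gamma\zeta}\min\left\{1,\ (T^2e^{\zeta+u'})^{\gamma+1}\right\}\prod_{j\in J'}e^{-\gamma_ju_j}. \tag{B.3}
$$
The $\zeta$ integral produces $(T^2e^{u'})^\gamma$ times a polynomial in $u'$ and $|\ln T|$. This is integrable over the remaining variables, by (B.1) and because $\gamma_j>\gamma$ on $J'$. Dominated convergence therefore applies.

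Fix $\zeta$, an interior point $\xi$, and the $y_j$ with $j\notin J$. As $\bar m\to\infty$, every $z_j$ with $j\in J$ tends to $0$. The factors of the integrand behave as follows.

- The functions $g$ and $v$ converge to positive limits, by Theorem 1.
- The ratio $m/\bar m$ tends to $e^\zeta\mu$, where $\mu^2=\sigma\,v|_{z_J=0}\prod_{j\notin J}y_j^{\nu_j}>0$.
- The ratio $\mathcal V/\bar m^2$ converges, so the cutoff $\mathcal V_{\max}$ is eventually inactive.
- Consider a curve or divisor in the stretching conditions. If it has nonzero product with some $H_j$, $j\in J$, its volume tends to infinity. Otherwise its product with the whole face $F_{\max J}$ vanishes, and its volume is independent of the $y_j$ with $j\in J$. So the indicator $\mathbf 1_\Omega$ converges.

The limiting $\zeta$ integral is $\int e^{-\gamma\zeta}\psi(e^\zeta\mu)\,d\zeta=\mu^\gamma\Psi(\gamma)$. The sectors with the largest $|J|$ dominate. Every chain of faces extends to a complete flag, so this largest value is $p+1$. We obtain (4.4), with
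$$
\mathcal C=\frac1{p!}\sum_{\substack{\text{flags with}\\|J|=p+1}}\ \prod_{j\in J}\frac2{\nu_j}\int\big[\mathbf 1_\Omega\,g\,L\,\mu^\gamma\big]_{z_J=0}\ \prod_{j\notin J}y_j^{-\delta_j}\,d\ln y_j. \tag{B.4}
$$
This constant is finite by (B.3). It is positive because, by (3.3), the integrand is positive for $y_n\ge y_+$. $\square$

## References

[1] M. Jain, E. Sheridan, D. J. E. Marsh, E. Heyes, K. K. Rogers and A. Schachner, *Bayesian inference on Calabi–Yau moduli spaces and the axiverse: experimental data meets string theory*, arXiv:2512.00144.

[2] N. Gendler and D. J. E. Marsh, Phys. Rev. Lett. **134** (2025) 081602, arXiv:2407.07143.

[3] M. Demirtas, C. Long, L. McAllister and M. Stillman, *The Kreuzer–Skarke axiverse*, JHEP **04** (2020) 138, arXiv:1808.01282.

[4] J. P. Conlon, *The QCD axion and moduli stabilisation*, JHEP **05** (2006) 078, hep-th/0602233.

[5] M. Reece, T. Rudelius and C. Tudball, *Quantum gravity cutoff from axions: a type IIB landscape study*, arXiv:2606.21650.

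[6] E. Cattani, A. Kaplan and W. Schmid, *Degeneration of Hodge structures*, Ann. Math. **123** (1986) 457.

[7] P. Corvilain, T. W. Grimm and I. Valenzuela, *The Swampland Distance Conjecture for Kähler moduli*, JHEP **08** (2019) 075, arXiv:1812.07548.

[8] N. Gendler, D. van de Heisteeg and D. H. Wu, *Bounds on the asymptotic growth of field spaces*, arXiv:2612.13855.

[9] K. Hepp, Commun. Math. Phys. **2** (1966) 301.

[10] M. Borinsky, *Tropical Monte Carlo quadrature for Feynman integrals*, arXiv:2008.12310.

[11] S. Watanabe, *Algebraic Geometry and Statistical Learning Theory*, Cambridge University Press (2009).

[12] I. Broeckel, M. Cicoli, A. Maharana, K. Singh and K. Sinha, *Moduli stabilisation and the statistics of axion physics in the landscape*, arXiv:2105.02889.

[13] N. Gendler, D. J. E. Marsh, L. McAllister and J. Moritz, *Glimmers from the axiverse*, JCAP **09** (2024) 071, arXiv:2309.13145.

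[14] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer (2004).
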